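\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture $(C_k)$}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathbf d}
\newcommand{\M}{\overline M}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Cycles on spaces of stable maps]{Cycles of Small Dimension on the Spaces of Stable Maps to Intersections of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A subscheme $Y\subset\PP^r$ cut out by few equations of low degree has the same rational Chow groups as $\PP^r$ in small dimensions \cite{P}, \cite{ELV}. One may ask whether the spaces of curves on $Y$ inherit this property. For the Fano schemes of lines and other linear subspaces, the question was raised by Debarre and Manivel, who treated one-cycles \cite{DM}. For curves of arbitrary degree, the results we know of concern zero-cycles in genus zero. Harris and Starr proved that the spaces of rational curves on a general hypersurface of degree $k$ are rationally connected when $r\geq k^2+k+1$ \cite{HS}; see also \cite{dJS}. Here we answer the question for cycles of any dimension and curves of any genus, with a bound on $r$ that does not involve the degree of the curves.

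Throughout, $Y\subset \PP^r$ is the zero scheme of forms $F_1,\ldots,F_c$ of degrees $k_1,\ldots,k_c\geq 2$. We do not require $Y$ to be general, or smooth, or of codimension $c$. For $d\geq1$, the coarse moduli scheme $\M_{g,n}(Y,d)$ of $n$-pointed stable maps of genus $g$ and degree $d$ is closed in $\M_{g,n}(\PP^r,d)$. We study the pushforward on Chow groups with rational coefficients,
$$\iota_j:A_j(\M_{g,n}(Y,d))\to A_j(\M_{g,n}(\PP^r,d)).$$

\begin{theorem*}
If $r$ is large enough in terms of $j$, $g$ and $k_1,\ldots,k_c$, then $\iota_j$ is an isomorphism for all $Y$, all $n$ and all $d$.
\end{theorem*}

The main difficulty is the uniformity in $d$. The number of equations of $\M_{g,n}(Y,d)$ grows with $d$, as does the number of components of the domain curves. The moduli space may also be singular, reducible and of excess dimension. We therefore work with its complement in $\M_{g,n}(\PP^r,d)$, and show that the motive with compact support of the complement is divisible by a power of the Lefschetz motive. Such divisibility can be checked on the pieces of a filtered decomposition and on the fibers of a morphism. This reduces the problem to systems of equations on vector spaces, in which the number of unknowns grows at least as fast as the number of equations. The last count is in the spirit of the Tsen--Lang theorem.

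The expected range for $Y$ itself is given by the following conjecture, see \cite{P}, \cite{ELV}. We state it without smoothness assumptions.

\begin{conjecture*}
If $X\subset\PP^N$ is defined by forms of degrees $e_1,\ldots,e_s$ with $2\leq e_i\leq k$, then $A_j(X)\cong\Q$ for $0\leq j<(N+1-\sum e_i)/k$.
\end{conjecture*}

For the precise form of our result, put
$$k=\max_i k_i,\qquad \mu=\left\lceil \frac{r+1-\sum k_i}{k}\right\rceil,\qquad \gamma=1+\frac g2 .$$
Thus the conjecture predicts $A_j(Y)\cong \Q$ for $j\leq\mu-1$.

\begin{theorem}\label{main}
Let $g,n,\ell\geq0$ and $d\geq1$.
\begin{itemize}
\item[(1)] The map $\iota_j$ is an isomorphism for all $j\leq\ell$, provided that
\begin{equation}\label{bound}
r\geq \ell+\gamma\sum_{i=1}^c k_i\binom{k_i+\ell}{\ell+1}.
\end{equation}
\item[(2)] If $Y$ is defined by $c$ quadrics and $r>2c(g+2)$, then $\iota_j$ is an isomorphism for $j\leq\mu-2$, that is, for $2j\leq r-2c-2$.
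\item[(3)] If $(C_k)$ holds and $r+1\geq k+\gamma\sum k_i^2$, then $\iota_j$ is an isomorphism for $j\leq\mu-2$.
\item[(4)] The range in (2) is optimal. With $r$ as there, $\iota_{\mu-1}$ is not injective when $Y$ is a smooth quadric of even dimension or a smooth complete intersection of two quadrics.
\item[(5)] Assume \eqref{bound} and $j\leq\ell$. Then $Y$ contains linear spaces $\Lambda$ of dimension $j+1$, and for each of them $A_j(\M_{g,n}(\Lambda,d))\to A_j(\M_{g,n}(Y,d))$ is surjective.
\item[(6)] Let $g=0$, and let $r$ and $j$ be as in (1) or (2). Then $A_j(\M_{0,n}(Y,d))$ is finite dimensional, and a class in it is zero if and only if all tautological classes of $\M_{0,n}(\PP^r,d)$ integrate to zero on it. In particular, rational and homological equivalence agree for $j$-cycles with rational coefficients.
\end{itemize}
\end{theorem}

Only item (3) is conditional. In genus zero, \eqref{bound} is essentially the bound of Esnault, Levine and Viehweg for $Y$, with the $i$-th term multiplied by $k_i$. For $g=\ell=0$ it says that $A_0(\M_{0,n}(Y,d))=\Q$ for \emph{every} $Y$ with $\sum k_i^2\leq r$. The same quadratic expression governs rational simple connectedness in \cite{dJS}. As item (3) indicates, we do not expect \eqref{bound} to be optimal for large $\ell$.

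The first section sets up the divisibility property, which we call level, and relates it to Chow groups. The second bounds the level of the complement of an intersection in affine space. In the third we decompose the space of stable maps and reduce to such complements. The last section counts equations and proves theorem \ref{main}.

\medskip
{\bf Conventions.} Varieties are separated schemes of finite type over $\C$, possibly reducible; nilpotents play no role. Chow groups have rational coefficients. A \emph{filtered decomposition} is a partition into finitely many locally closed subsets $X_1,X_2,\ldots$ such that each union $X_1\cup\dots\cup X_a$ is closed. We write $F(x)=0$ when all $F_i(x)$ vanish, and $F(x)\neq0$ otherwise.

\section{Preliminaries.}

We define the level of a variety and record the rules for estimating it. The material is formal. The notion is the effectivity of motives with compact support, studied by Bondarko and Sosnilo \cite{BS}.

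\subsection{The level of a variety.} Let $DM(S)$ be the triangulated category of constructible motives over $S$ with rational coefficients, let $\one$ be its unit, and let $\LL=\one(-1)[-2]$. For a scheme $a:X\to \operatorname{Spec}K$ separated and of finite type over a field of characteristic zero, put $\h(X)=a_!\one$. We use the following standard properties \cite{CD}.
\begin{itemize}
\item The six operations exist, and satisfy base change, localization, the K\"unneth formula, homotopy invariance and purity.
\item (Continuity.) If $S$ is a filtered limit of schemes $S_i$ with affine transition maps, all Noetherian of finite dimension, then $DM(S)$ is the colimit of the $DM(S_i)$.
\item If $\pi$ is a finite \'etale cover or a quotient by a finite group, then $\one$ is a direct summand of $\pi_*\one$.
\item $\Hom(\h(X),\LL^j)=A_j(X)$, compatibly with proper pushforward. Moreover, $\Hom(\h(X),\LL^j[b])=0$ for $b>0$.
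\end{itemize}

Let $\E^m(S)$ be the thick subcategory of $DM(S)$ generated by the objects $f_!\one\otimes\LL^m$, for $f:Z\to S$ separated of finite type. These subcategories are preserved by pullback and by pushforward with compact support. They decrease with $m$, since $\h(\A^1)=\LL$. Tensoring with $\LL$ is an equivalence $\E^m(S)\to\E^{m+1}(S)$. We write $\E^m=\E^m(\operatorname{Spec}\C)$ and define the \emph{level} of a variety by
$$\lev X=\sup\{m:\h(X)\in\E^m\}.$$
Thus $\lev X\geq0$ always, and $\lev\emptyset=\infty$.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(i)] Let $Z\subset X$ be closed. If two of $X$, $Z$, $X\setminus Z$ have level at least $m$, so does the third. Hence $\lev X\geq m$ if this holds for all pieces of a filtered decomposition.
\item[(ii)] We have $\lev(X\times X')\geq\lev X+\lev X'$. If $E\to X$ is a Zariski locally trivial $\A^p$-bundle, then $\lev E=\lev X+p$.
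\item[(iii)] If the fibers of $f:X\to S$ over all closed points have level at least $m$, then $\lev X\geq m$.
\item[(iv)] Let $K$ be a linear algebraic group whose identity component is a torus. If $K$ acts on $V$ with finite stabilizers, and $V\to X$ is a geometric quotient and an affine morphism, then $\lev X\geq\lev V$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the triangle $\h(X\setminus Z)\to\h(X)\to\h(Z)$. Part (ii) follows from the K\"unneth formula and from $\h(E)=\h(X)\otimes\LL^p$.

For (iii), by (i) and Noetherian induction it is enough to find a nonempty open subset $S'\subset S$ with $f_!\one|_{S'}\in\E^m(S')$. We may take $S$ integral. The morphism $f$ descends to $X_0\to S_0$ over a countable algebraically closed subfield of $\C$. Choose $s\in S(\C)$ lying over the generic point of $S_0$. Then $\C$ and $\overline{\C(S)}$ are isomorphic as extensions of the function field of $S_0$, and such an isomorphism identifies $X_s$ with the geometric generic fiber of $f$, as in \cite{V}. So the pullback of $f_!\one$ to $\operatorname{Spec}\overline{\C(S)}$ lies in the subcategory $\E^m$ of that point. Membership in a thick subcategory is witnessed by finitely many generators, triangles and retractions. By continuity it already holds over a finite \'etale cover of some $S'$. Pushing forward to $S'$ and taking a summand proves the claim.

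For (iv), first let $V\to X$ be a $\mathbb G_m$-torsor. The associated line bundle is the union of $V$ and the zero section. Parts (i) and (ii) give $\lev X\geq\min(\lev V,\lev X+1)$, whence $\lev X\geq\lev V$. In general, let $T$ be the identity component of $K$, and let $G\subset T$ be a finite subgroup containing all stabilizers of the $T$-action. Taking invariants over $X$, we factor the quotient as
$$V\to V/G\to V/T\to X.$$
The outer maps are quotients by finite groups, so they do not decrease the level. The torus $T/G$ acts freely on $V/G$, so the middle map is a torsor, and hence a tower of $\mathbb G_m$-torsors.
\end{proof}

\subsection{Level and Chow groups.} The next lemma is an instance of the Chow-weight homology of \cite{BS}.

\begin{lemma}\label{chow}
If $Z\subset X$ is closed and $\lev(X\setminus Z)\geq m$, then $A_j(Z)\to A_j(X)$ is an isomorphism for $j<m$.
\end{lemma}

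\begin{proof}
Bondarko's weight complex is an exact functor $t$ from $DM(\operatorname{Spec}\C)$ to the bounded homotopy category of Chow motives, restricting to the identity on Chow motives \cite{B}. It induces maps
$$\Hom(N,\LL^j[b])\to\Hom(tN,\LL^j[b]).$$
Suppose $N=\h(P)[-a]$, with $P$ smooth projective and $a\geq0$. Both groups vanish if $a+b>0$, they agree if $a+b=0$, and the target vanishes if $a+b<0$. Thus the map is bijective for $b\geq0$ and surjective for $b=-1$. By the five lemma this property is stable under extensions. By resolution of singularities and localization, the motive $\h(X')$ of any variety is an iterated extension of such objects. Consequently
$$A_j(X')=\Hom(t\h(X'),\LL^j).$$

Again by resolution, $\E^m$ is generated by the $\h(P)\otimes\LL^m$ with $P$ smooth projective. Since $A_{j-m}(P)=0$ for $j<m$, we get $\Hom(tN,\LL^j[b])=0$ for all $N\in\E^m$ and all $b$. Now apply $\Hom(t(-),\LL^j)$ to the localization triangle.
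\end{proof}

\section{Complements of intersections in affine space.}

This section gives lower bounds for the level of the complement of a zero set. We need them with no hypothesis on the singularities or the dimension of the zero set.

\subsection{From Chow groups to level.} The Chow groups of one singular variety do not control its level. They do so when they are known for all members of a family with smooth total space. Fakhruddin used this relative decomposition of the diagonal to obtain congruences over finite fields \cite{F}, and we adapt it to motives. For hypersurfaces and $m=1$, compare \cite{BEL}.

\begin{proposition}\label{family}
Fix $N$, $m\geq1$ and degrees $e_1,\ldots,e_s$. Suppose that every $X\subset\PP^N$ defined by forms of these degrees, zero forms allowed, satisfies $A_j(X)\cong\Q$ for $0\leq j<m$. Then $\lev(\PP^N\setminus X)\geq m$ for every such $X$.
\end{proposition}

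\begin{proof}
Let $S$ be the affine space of tuples of forms, and let $p:\mathcal X\to S$ be the universal zero scheme. As $\mathcal X$ is a vector bundle over $\PP^N$, it is smooth of dimension $\dim S+e$, where $e=N-s$. The hypothesis, applied to a general fiber, gives $e\geq m-1$. Let $H$ be the hyperplane class and put $T=\bigoplus_{j=0}^{m-1}\LL^j$. The classes $H^j$ define a morphism $T\to p_*\one$. Multiplication by $H^{e-j}$, followed by the Gysin map of $p$, defines the $j$-th component of a morphism $p_*\one\to T$. The Chow ring of $S$ is $\Q$, so the composite is multiplication by $e_1\cdots e_s$. Hence
$$p_*\one=T\oplus Q.$$

Let $x$ be a point of $S$ with values in a finitely generated extension $K$ of $\C$. The group $A_j(\mathcal X_x)$ injects into the corresponding group over $\overline K$, and $\overline K\cong\C$ as a field. So $A_j(\mathcal X_x)$ has dimension at most one for $j<m$. The summand $T$ already contributes one dimension, and therefore
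\begin{equation}\label{vanish}
\Hom(x^*Q,\LL^j)=0\qquad\text{for }0\leq j<m.
\end{equation}

Let $\phi:p^*Q\to\one$ be adjoint to the inclusion $Q\to p_*\one$. We show by induction on $j\leq m$ that $\phi$ vanishes outside a closed subset $i:Z\to\mathcal X$ of codimension at least $j$. For $j=0$ take $Z=\mathcal X$. Given $Z$ for some $j<m$, localization shows that $\phi$ factors through $i_*i^!\one$. It thus comes from a morphism $\psi:i^*p^*Q\to i^!\one$. Near the generic point of a component of $Z$ of codimension $j$, purity gives $i^!\one=\LL^j$. By \eqref{vanish} and continuity, $\psi$ vanishes on an open subset $Z^\circ\subset Z$ containing all these generic points. Then $\phi$ vanishes outside $Z\setminus Z^\circ$, which has codimension at least $j+1$.

Now let $Z$ have codimension at least $m$. We claim that $i_*i^!\one\in\E^m(\mathcal X)$. By resolution and induction on dimension, $i_*\one$ lies in the triangulated category generated by the $u_*\one$, where $u:Z'\to\mathcal X$ is proper, $Z'$ is smooth and connected, and $\dim Z'\leq\dim Z$. The internal Hom into $\one$ takes $i_*\one$ to $i_*i^!\one$, and takes $u_*\one$ to
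$$u_*u^!\one=u_*\one\otimes\LL^{\dim\mathcal X-\dim Z'}.$$
This proves the claim.

The split inclusion $Q\to p_*\one$ factors through $p_*i_*i^!\one$, so $Q\in\E^m(S)$. Restrict to the point of $S$ defining $X$. In the sequence $T\to\h(\PP^N)\to\h(X)$, the first map and the composite have cones in $\E^m$. So does the second map, whose cone is $\h(\PP^N\setminus X)[1]$.
\end{proof}

\subsection{Two estimates.} By \cite[Theorem 4.6]{ELV}, a closed subset $X\subset\PP^N$ defined by forms of degrees $e_i\geq2$ has $A_j(X)\cong\Q$ for $0\leq j\leq\ell$ as soon as
$$\ell+\sum_i\binom{e_i+\ell}{\ell+1}\leq N.$$
We have slightly weakened their statement: the summand $\ell$ serves only to include the case of at most $\ell$ quadrics.

\begin{corollary}\label{elv}
Let $X\subset\A^N$ be defined by polynomials of degrees at most $e_1,\ldots,e_s$, where $e_i\geq2$. If $\ell+\sum\binom{e_i+\ell}{\ell+1}<N$, then $\lev(\A^N\setminus X)\geq\ell+1$.
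\end{corollary}

\begin{proof}
Homogenize the polynomials to forms of degrees exactly $e_i$. Apply proposition \ref{family} in $\PP^N$ and in the hyperplane at infinity, and use lemma \ref{rules}(i).
\end{proof}

The second estimate is linear. For the Chow groups of intersections of quadrics, the corresponding range is due to Otwinowska \cite{Ot}.

\begin{lemma}\label{linear}
Assume $k=2$, or assume $(C_k)$. If $X\subset\A^N$ is defined by forms of degrees $e_1,\ldots,e_s$ with $2\leq e_i\leq k$, then
$$\lev(\A^N\setminus X)\geq\frac{N-\sum e_i}{k}.$$
\end{lemma}

\begin{proof}
Under $(C_k)$, proposition \ref{family} gives the bound for the complement in $\PP^{N-1}$. It passes to the $\mathbb G_m$-torsor $\A^N\setminus X$ by lemma \ref{rules}(i) and (ii).

Let $k=2$. We first check, by induction on $N$, that $\{q=1\}\subset\A^N$ has level at least $N/2-1$ for every quadratic form $q$. This is clear if $N\leq2$ or if $q$ has rank at most one. Otherwise $q=xy+q'$, with $q'$ a form in the remaining variables. The open set $x\neq0$ of the quadric is $\mathbb G_m\times\A^{N-2}$, and its complement is $\A^1\times\{q'=1\}$. Both have the required level.

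Now let $q_1,\ldots,q_s$ define $X$, with $s\geq 1$, and put
$$\widetilde U=\Bigl\{(x,t)\in\A^N\times\A^s:\sum t_iq_i(x)=1\Bigr\}.$$
Projecting to $\A^s$ gives $\lev\widetilde U\geq N/2-1$ by lemma \ref{rules}(iii). The other projection makes $\widetilde U$ an $\A^{s-1}$-bundle over $\A^N\setminus X$. Hence $\lev(\A^N\setminus X)\geq N/2-s$.
\end{proof}

\section{The decomposition of the space of stable maps.}

Here we bound the level of
$$U=\M_{g,n}(\PP^r,d)\setminus\M_{g,n}(Y,d)$$
in terms of open subsets of vector spaces. Unmarked rational tails need care. Each of them has a group of translations, and dividing by this group lowers the level by one. Their number is not bounded as $d$ grows, so each tail must compensate for its own loss.

\subsection{Linear models.} A \emph{core} consists of a connected projective nodal curve $C_0$ of arithmetic genus $g$, a globally generated line bundle $L_0$, smooth points $q_1,\ldots,q_p$ of $C_0$, and trivializations of $L_0$ at these points. Let $\F\subset L_0$ be a subsheaf generated by its global sections, possibly zero. Let $\dd=(d_1,\ldots,d_p)$ be a tuple of non-negative integers, and let $p(\dd)$ be the number of its nonzero entries. We introduce the following spaces.
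\begin{itemize}
\item $E(\F,\dd)$ is the vector space of tuples $(s,s_1,\ldots,s_p)$, where $s\in H^0(\F)^{r+1}$ and
\begin{equation}\label{tail}
s_v(z)=s(q_v)z^{d_v}+u_{v,1}z^{d_v-1}+\dots+u_{v,d_v},\qquad u_{v,a}\in\C^{r+1}.
\end{equation}
Here $s(q_v)$ is computed by viewing $s$ as a tuple of sections of $L_0$.
\item $B(\F,\dd)\subset E(\F,\dd)$ is the open set where $F(s)\neq0$ or some $F(s_v)\neq0$.
\item $B'(\F,\dd)\subset B(\F,\dd)$ is the open set where $s$ generates $\F$.
\item $B''(\dd)\subset B'(L_0,\dd)$ is the open set where no $s_v:\A^1\to\C^{r+1}$ takes the value $0$.
\end{itemize}
An index $v$ with $d_v=0$ contributes neither unknowns nor equations. For an integer $m$, consider the condition
\begin{equation}\label{star}\tag{$*_m$}
\lev B(\F,\dd)\geq m+p(\dd)\quad\text{for all cores, all $\F$ and all $\dd$.}
\end{equation}

\subsection{Removing the base points.}

\begin{lemma}\label{sieve}
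Condition \eqref{star} implies $\lev B''(\dd)\geq m+p(\dd)$.
\end{lemma}

\begin{proof}
We first prove $\lev B'(\F,\dd)\geq m+p(\dd)$ by induction on $h^0(\F)$. Consider the closed set $B(\F,\dd)\setminus B'(\F,\dd)$, which is empty if $\F=0$. The Hilbert polynomial of the cokernel of $s:\mathcal O^{r+1}\to L_0$ defines a filtered decomposition of this set, namely the flattening stratification. Each piece maps to a Quot scheme of $L_0$. A nonempty fiber of this map, say over $L_0/\mathcal G$, equals $B'(\mathcal G,\dd)$. Here $\mathcal G\subsetneq\F$ and both sheaves are globally generated, so $h^0(\mathcal G)<h^0(\F)$. By induction and lemma \ref{rules}(iii), every piece has level at least $m+p(\dd)$. Condition \eqref{star} and lemma \ref{rules}(i) give the claim.

Next we use induction on $\sum d_v$. On $B'(L_0,\dd)$ the polynomial $s_v$ has degree exactly $d_v$. Write $s_v=h_vs_v'$, where $h_v$ is the monic greatest common divisor of the entries of $s_v$. The degrees $j_v=\deg h_v$ are upper semicontinuous, so they define a filtered decomposition. On the reduced piece indexed by $\mathbf j=(j_v)$, the algebras $\C[z]/(s_v)$ form a vector bundle, and $h_v$ is the characteristic polynomial of $z$. Thus $h_v$ and $s_v'$ depend regularly on $s_v$. Since $F_i(s_v)=h_v^{k_i}F_i(s_v')$, the piece is isomorphic to
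$$\A^{\sum j_v}\times B''(\dd-\mathbf j).$$
For $\mathbf j\neq0$ its level is at least $\sum j_v+m+p(\dd-\mathbf j)\geq m+p(\dd)$. The remaining open piece is $B''(\dd)$, and lemma \ref{rules}(i) concludes the proof.
\end{proof}

\subsection{Fixing the domain and the line bundle.}

\begin{proposition}\label{reduction}
Assume \eqref{star}. Then $\lev U\geq m$ for $n\geq2$, and $\iota_j$ is an isomorphism for all $j<m$ and all $n\geq0$.
\end{proposition}

\begin{proof}
Suppose first that $n\geq2$. Let $\mathfrak P$ be the algebraic stack of triples $(C,x,L)$, where $(C,x)$ is an $n$-pointed prestable curve of genus $g$ and $L$ is a line bundle. The stack of stable maps is sent to an open substack of finite type of $\mathfrak P$ by $f\mapsto(C,x,f^*\mathcal O(1))$. This open substack has a filtered decomposition into gerbes over varieties \cite{St}. The preimage of each gerbe maps to the corresponding variety, and this map factors through the coarse space. In characteristic zero, the coarse space of a locally closed substack is the corresponding locally closed subscheme of $\M_{g,n}(\PP^r,d)$. By lemma \ref{rules}(i) and (iii), it is therefore enough to prove
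$$\lev U(C,x,L)\geq m,$$
where $U(C,x,L)\subset U$ is the locus of maps with a given triple.

Assume this locus is nonempty. It is the coarse space of $[V/G]$, where $G=\operatorname{Aut}(C,x,L)$ and $V\subset H^0(C,L)^{r+1}$ is the open set of tuples $\sigma$ without common zeros such that $F(\sigma)\neq0$.

Call a component of $C$ a \emph{tail} if it is smooth and rational with exactly one special point. As $n\geq2$, this point is a node, and two tails do not meet. The other components form a connected curve $C_0$ of genus $g$, to which the tails are attached at points $q_1,\ldots,q_p$. By stability, $L$ has degree $d_v\geq1$ on the $v$-th tail. Put $L_0=L|_{C_0}$ and trivialize it at the $q_v$. On each tail choose a coordinate $z$ with the node at infinity. Sections of $L$ on the tail become polynomials of degree at most $d_v$, whose value at the node is the coefficient of $z^{d_v}$. This identifies $V$ with $B''(\dd)$. By lemma \ref{sieve},
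$$\lev V\geq m+p.$$

The identity component of $\operatorname{Aut}(C,x)$ is the product of a torus and of $p$ copies of $\mathbb G_a\rtimes\mathbb G_m$. The group $G$ is an extension of a closed subgroup of $\operatorname{Aut}(C,x)$ by the scalars. Translations of the tails preserve leading coefficients, so they lift to a subgroup $R\cong\mathbb G_a^p$ of $G$ acting trivially over $C_0$. It follows that $R$ is the unipotent radical of $G$, and that the identity component of $G/R$ is a torus.

In the notation \eqref{tail}, translation by $t$ sends $u_{v,1}$ to $u_{v,1}+d_vt\,s(q_v)$, and $s(q_v)\neq0$. Where given linear forms $\lambda_v$ do not vanish on $s(q_v)$, the equations $\lambda_v(u_{v,1})=0$ therefore define a slice for $R$. These slices glue to a variety $V/R$, over which $V$ is a Zariski locally trivial $\A^p$-bundle. Hence $\lev(V/R)\geq m$. Finally, $[V/G]=[(V/R)/(G/R)]$ is a separated Deligne--Mumford stack, so $V/R\to U(C,x,L)$ is an affine geometric quotient by $G/R$. Lemma \ref{rules}(iv) gives $\lev U(C,x,L)\geq m$.

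By lemma \ref{chow}, $\iota_j$ is an isomorphism for $j<m$ and $n\geq2$. To lower $n$, we compute Chow groups on the moduli stacks, where the forgetful morphism $\pi$ is the universal curve. The map
$$\alpha\mapsto\frac1d\,ev_{n+1}^*c_1(\mathcal O(1))\cap\pi^*\alpha$$
is a right inverse of $\pi_*$, and both commute with $\iota_j$. So $\iota_j$ for $n$ markings is a retract of $\iota_j$ for $n+1$ markings, and a retract of an isomorphism is an isomorphism.
\end{proof}

\section{The comparison of the Chow groups.}

It remains to verify \eqref{star}. We count the equations on the core, estimate the contribution of a tail, and then prove theorem \ref{main}. We abbreviate
$$\theta_i=\binom{k_i+\ell}{\ell+1}\geq\ell+2,\qquad\Theta=\sum_ik_i\theta_i,$$
so that \eqref{bound} reads $r\geq\ell+\gamma\Theta$.

\subsection{The equations on the core.} Let $W=H^0(\F)$ and $w=\dim W$. Write $W^{(e)}$ for the image of $\operatorname{Sym}^eW$ in $H^0(L_0^{e})$. The condition $F_i(s)=0$ consists of $\dim W^{(k_i)}$ homogeneous equations of degree $k_i$ on $W^{r+1}$.

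\begin{lemma}\label{count}
If $w\geq1$, then $\dim W^{(e)}\leq1+\gamma e(w-1)$ for all $e\geq1$.
\end{lemma}

\begin{proof}
The sheaf $\F$ is torsion free of rank one on a subcurve of $C_0$. It is therefore the pushforward of a line bundle $L'$ from a partial normalization $D$ of this subcurve. The bundle $L'$ is globally generated, and $W=H^0(D,L')$. Polynomial relations among elements of $W$ can be tested at the generic points of $D$, so $W^{(e)}$ is isomorphic to the image of $\operatorname{Sym}^eW$ in $H^0(D,L'^{e})$.

Suppose $D$ is connected. Its arithmetic genus is at most $g$. If $w\leq2$, then $\dim\operatorname{Sym}^eW=1+e(w-1)$ and we are done. If $w\geq3$, Riemann--Roch gives
$$\deg L'\leq w-1+g\leq\gamma(w-1).$$
A general section of $L'^{e}$ embeds $\mathcal O_D$ in it with cokernel of length $e\deg L'$. So $h^0(L'^{e})\leq1+e\deg L'$, which gives the bound.

If $D$ has $b$ connected components, summing over them gives $\dim W^{(e)}\leq b+\gamma e(w-b)\leq1+\gamma e(w-1)$.
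\end{proof}

\subsection{The contribution of a tail.} For $a\in\C^{r+1}$ and $e\geq1$, put
$$T(a,e)=\{(u_1,\ldots,u_e)\in(\C^{r+1})^e:F(az^e+u_1z^{e-1}+\dots+u_e)\neq0\}.$$

\begin{lemma}\label{tails}
If $r\geq\ell+\Theta$, then $\lev T(a,e)\geq\ell+2$ for all $a$ and $e$.
\end{lemma}

\begin{proof}
If $F(a)\neq0$, then $T(a,e)=\A^{(r+1)e}$ and the bound is clear.

Suppose $F(a)=0$ and $a\neq0$. Choose a linear form $\lambda$ with $\lambda(a)\neq0$. Translation of $z$ gives $T(a,e)\cong\A^1\times T'$, where $T'$ is the intersection of $T(a,e)$ with the hyperplane $\lambda(u_1)=0$. We must show $\lev T'\geq\ell+1$. In this hyperplane, the complement of $T'$ is defined by $k_ie$ equations of degree at most $k_i$, for each $i$. One of them, the coefficient of $z^{k_1e-1}$ in $F_1$, is a linear form in $u_1$. The locus where this form is nonzero is empty or isomorphic to $\mathbb G_m\times\A^{(r+1)e-2}$, and has level at least $r-1\geq\ell+1$. The locus where it vanishes is an affine space of dimension $N\geq(r+1)e-2$. There corollary \ref{elv} applies to the remaining equations, because
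$$\ell+e\Theta-\theta_1\leq er-2<N.$$

Finally let $a=0$. For $e=1$, the set $T(0,1)$ is the complement of the affine cone over $Y$. We have
$$\binom{k_i+\ell+1}{\ell+2}=\frac{k_i+\ell+1}{\ell+2}\,\theta_i<k_i\theta_i,$$
so $\ell+1+\sum\binom{k_i+\ell+1}{\ell+2}\leq\ell+\Theta<r+1$. Corollary \ref{elv}, with $\ell+1$ in place of $\ell$, gives the bound. For $e\geq2$, the fiber of the projection $T(0,e)\to\C^{r+1}$ over $u_1$ is $T(u_1,e-1)$. We conclude by induction and lemma \ref{rules}(iii).
\end{proof}

\subsection{The proof of theorem \ref{main}.} When checking \eqref{star}, we discard the indices with $d_v=0$. Thus $p(\dd)=p$.

\medskip
\emph{Item} (1). We verify \eqref{star} for $m=\ell+1$. The open subset $F(s)\neq0$ of $B(\F,\dd)$ is the product of $\{s\in W^{r+1}:F(s)\neq0\}$ with an affine space of dimension at least $p$. It is empty if $w=0$. If $w\geq1$, lemma \ref{count} gives $\dim W^{(k_i)}\leq\gamma k_iw$, and hence
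$$\ell+\sum_i\theta_i\dim W^{(k_i)}\leq\ell+\gamma\Theta w\leq rw<(r+1)w.$$
By corollary \ref{elv}, the open subset has level at least $\ell+1+p$.

Project the rest of $B(\F,\dd)$ to $\{s:F(s)=0\}$, and fix such an $s$. Put
$$A_v=(\C^{r+1})^{d_v},\qquad T_v=T(s(q_v),d_v),\qquad Z_v=A_v\setminus T_v.$$
The fiber over $s$ is $\prod A_v\setminus\prod Z_v$. It has a filtered decomposition with pieces
$$Z_1\times\dots\times Z_{v-1}\times T_v\times A_{v+1}\times\dots\times A_p,\qquad v=p,\ldots,1.$$
By lemma \ref{tails}, $\lev T_v\geq\ell+2$. All $A_v$ have level at least one, and so do all $Z_v$ by lemma \ref{rules}(i). Each piece thus has level at least $(\ell+2)+(p-1)$. Lemma \ref{rules}(iii) and (i) now give \eqref{star}, and proposition \ref{reduction} applies.

\medskip
\emph{Items} (2) \emph{and} (3). For quadrics, the inequality in (3) is the one in (2). In both cases lemma \ref{linear} is available, and we verify \eqref{star} for $m=\mu-1$. Put $\delta=r+1-\sum k_i$, so that $\delta\geq k$ and $\mu=\lceil\delta/k\rceil$. The complement of $B(\F,\dd)$ in $E(\F,\dd)$ is defined by forms whose degrees are among the $k_i$. Let $\Delta$ be the number of unknowns minus the sum of the degrees of these forms.

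Suppose $w\geq1$. The top coefficient of $F_i(s_v)$ vanishes whenever $F_i(s)$ does, so the $v$-th tail needs only $k_id_v$ equations of degree $k_i$. By lemma \ref{count},
$$\Delta\geq\delta+(w-1)\Bigl(r+1-\gamma\sum k_i^2\Bigr)+\Bigl(r+1-\sum k_i^2\Bigr)\sum_vd_v\geq\delta+kp.$$

Suppose $w=0$. Then $p\geq1$, or else $B(\F,\dd)$ is empty. Now $s_v$ has degree at most $d_v-1$, so the $v$-th tail needs $k_i(d_v-1)+1$ equations of degree $k_i$. Hence
$$\Delta=\sum_v\Bigl(\delta+(d_v-1)\bigl(r+1-\sum k_i^2\bigr)\Bigr)\geq p\delta\geq\delta+k(p-1).$$

In both cases lemma \ref{linear} gives $\lev B(\F,\dd)\geq\mu-1+p$. Proposition \ref{reduction} completes the argument.

\medskip
\emph{Item} (4). In these examples $Y$ contains two $\mu$-planes $\Lambda,\Lambda'$ with different classes in $A_\mu(Y)$. For a quadric, take planes of the two rulings. For two quadrics we use \cite{R}. If $\dim Y=2\mu$, the $\mu$-planes are not all homologous. If $\dim Y=2\mu+1$, the Abel--Jacobi map identifies the variety of $\mu$-planes with the intermediate Jacobian, and we choose two planes whose difference is not torsion.

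Fix a point of $\Lambda$. For each line of $\Lambda$ through it, attach $d$ copies of the line to a fixed contracted $n$-pointed curve of genus $g$, and stabilize. This family over $\PP^{\mu-1}$ defines a class $\alpha\in A_{\mu-1}(\M_{g,n}(Y,d))$. Moving it by a projective transformation taking $\Lambda$ to $\Lambda'$ defines a second class $\alpha'$. The connected linear group $PGL_{r+1}$ acts trivially on Chow groups, so $\iota_{\mu-1}\alpha=\iota_{\mu-1}\alpha'$. On the other hand, pulling back to the universal curve and pushing forward to $Y$ sends $\alpha$ to $d[\Lambda]$ and $\alpha'$ to $d[\Lambda']$. So $\alpha\neq\alpha'$.

\medskip
\emph{Item} (5). By \cite[Th\'eor\`eme 2.1]{DM}, $Y$ contains an $a$-plane if $r\geq2a+c$ and $(a+1)(r-a)\geq\sum\binom{k_i+a}{a}$. Both inequalities hold for $a=\ell+1$, since $\Theta\geq2\sum\theta_i\geq2c(\ell+2)$ and $\binom{k_i+\ell+1}{\ell+1}\leq(\ell+2)\theta_i$.

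In view of (1), it suffices to move every $j$-cycle of $\M_{g,n}(\PP^r,d)$ into $\M_{g,n}(\Lambda,d)$. We use the torus action fixing a point and a hyperplane, whose flow on genus zero stable maps is studied in \cite{O}. Let $Z$ be a $j$-dimensional closed subvariety of maps to a linear space $\Pi\supsetneq\Lambda$. Choose a hyperplane $H\subset\Pi$ containing $\Lambda$. The curves of $Z$ sweep out a closed set of dimension at most $j+1<\dim\Pi$, which misses some point $o\in\Pi\setminus H$. Take coordinates with $o=[1:0:\ldots:0]$ and $H=\{z_0=0\}$, and let $t\in\mathbb G_m$ scale $z_0$. As $t\to0$, the swept set converges into $H$. So the limit of the cycles $t\cdot Z$, which is rationally equivalent to $Z$, is supported on $\M_{g,n}(H,d)$. We repeat this until we reach $\Lambda$.

\medskip
\emph{Item} (6). By \cite{O}, the Chow ring of $\M_{0,n}(\PP^r,d)$ consists of tautological classes, that is, it is generated by the evaluation classes under products and under the gluing and forgetful pushforwards. It is also isomorphic to the rational cohomology ring. The moduli stack is smooth and proper, so by Poincar\'e duality $A_j(\M_{0,n}(\PP^r,d))$ is finite dimensional and dual to the space of tautological classes of codimension $j$. The assertion follows from the injectivity of $\iota_j$. \qed

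\end{document}
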